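\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}
\hypersetup{citecolor=red, colorlinks=true, linkcolor=blue}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ent}{ent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\mmid}{\mathbin{\|}}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\KP}{K_{\mathrm{P}}}
\newcommand{\KLS}{K_{\mathrm{LS}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title[Log-Sobolev inequalities for mixtures]{A direct proof of the log-Sobolev inequality for mixture distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

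\begin{document}

\begin{abstract}
Chen, Chewi, and Niles-Weed showed that a mixture inherits the Poincar\'e and log-Sobolev inequalities from its components when their pairwise chi-squared divergences have a finite moment of order $p>1$. We give a short proof of this theorem from H\"older's inequality and $\log u\le u-1$, without passing through a defective log-Sobolev inequality. The constants improve: both become linear in the $L^p$ norm of the divergences, and the Poincar\'e inequality needs only $p=1$.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e and log-Sobolev inequalities control concentration of measure and the convergence of Markov processes~\cite{BGL14}, so it is useful to know which operations on measures preserve them. Mixing does not preserve them in general, since the components may be far apart. One has to assume that the components overlap.

Two examples have guided the subject. The first is the convolution of a compactly supported measure on $\R^d$ with a Gaussian, studied in~\cite{Zim13, WW16, BGMZ18}. For this measure, Bardet, Gozlan, Malrieu, and Zitt~\cite{BGMZ18} bounded the Poincar\'e constant independently of $d$, and the analogous bound for the log-Sobolev constant was left as a conjecture. The second is the mixture of two distributions~\cite{CM10, Sch19}, whose log-Sobolev constant can blow up as one of the weights vanishes.

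Chen, Chewi, and Niles-Weed~\cite{CCN21} settled the conjecture with a theorem that covers both examples and measures overlap by the chi-squared divergence; see also the survey~\cite[\S 2.3.5]{Pow26}. Their proof has three stages. First, a Poincar\'e inequality for the mixture is obtained by interpolating between two Cauchy--Schwarz estimates. Next, a change-of-measure lemma and three applications of the variational formula for entropy give a defective log-Sobolev inequality. Finally, the defect is removed using the first stage and the tightening argument based on Rothaus' lemma~\cite{Rot85}.

The purpose of this note is to replace these stages by one elementary computation, which proves somewhat more.

\begin{thm*}[informal]
Let $\kappa_p$ be the $L^p$ norm of the chi-squared divergence between two independently drawn components of a mixture. Mixing increases the Poincar\'e constant by a factor of at most $1+\kappa_1$. For $p>1$, it increases the log-Sobolev constant by a factor of at most $1+\frac{p}{p-1}\,(1+2\kappa_p)$.
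\end{thm*}

The precise statement is Theorem~\ref{thm:main}. It implies the main theorem of~\cite{CCN21} for every $p\in(1,\infty]$, constants included (Corollary~\ref{cor:ccn}).

The proof starts from a Cauchy--Schwarz bound on the difference between the means of a function under two components, which we take from~\cite[\S 3.1]{BGMZ18}. There the bound is squared and then averaged over both components, which calls for uniformly bounded divergences. We average over one component \emph{before} squaring. This separates the divergences from the variances and gives the Poincar\'e inequality at once. The same estimate then controls the entropy. As in~\cite{CCN21}, the room provided by $p>1$ lets us absorb an entropy term, and the coefficient $1+\frac{p}{p-1}$ already appears there. The difference is that our error term is a covariance, which vanishes on constant functions, so no defect arises.

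In a related direction, Li and Zadik~\cite{LZ26} recently derived entropy contraction for Gaussian channels from a chi-squared bound. Their argument splits the likelihood ratio by size and uses Cheeger's inequality; we do not rely on it.

Section~\ref{scn:background} fixes notation. Section~\ref{scn:main} contains the theorem and its complete proof. In Section~\ref{scn:applications}, we return to the two examples above.

\section{Background and notation}\label{scn:background}

We work in the setting of~\cite{CCN21}. Let $\sY$ be a Polish space, and let $\mathcal A$ be a vector space of bounded measurable functions on $\sY$ which contains the constants. Let $\Gamma:\mathcal A\times\mathcal A\to\mathcal A$ be symmetric and bilinear, with $\Gamma(f):=\Gamma(f,f)\ge 0$ and $\Gamma(1)=0$. The example to keep in mind is $\Gamma(f)=\|\nabla f\|^2$ on $\R^d$.

For a probability measure $\rho$ on $\sY$ and bounded measurable functions $f$ and $g\ge0$, put
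\begin{align*}
    \var_\rho f &:= \E_\rho (f^2)-{(\E_\rho f)}^2\,, &
    \ent_\rho g &:= \E_\rho(g\log g)-\E_\rho g\,\log\E_\rho g\,,
\end{align*}
with $0\log 0=0$. The Poincar\'e constant $\CP(\rho)$ and the log-Sobolev constant $\CLS(\rho)$ are the least constants in $[0,\infty]$ for which
\begin{align}
    \var_\rho f &\le \CP(\rho)\E_\rho\Gamma(f)\,, \tag{PI}\label{eq:pi}\\
    \ent_\rho (f^2) &\le 2\CLS(\rho)\E_\rho\Gamma(f) \tag{LSI}\label{eq:lsi}
\end{align}
hold for all $f\in\mathcal A$. Recall that $\CP(\rho)\le\CLS(\rho)$. Indeed, $\Gamma(1,f)^2\le\Gamma(1)\,\Gamma(f)=0$, so $\Gamma(1+\varepsilon f)=\varepsilon^2\,\Gamma(f)$, while $\ent_\rho({(1+\varepsilon f)}^2)=2\varepsilon^2\var_\rho f+O(\varepsilon^3)$.

The chi-squared divergence is
\begin{align*}
    \chi^2(\rho_1\mmid\rho_2):=\int\Bigl(\frac{\D\rho_1}{\D\rho_2}-1\Bigr)^2\,\D\rho_2
\end{align*}
if $\rho_1\ll\rho_2$, and $+\infty$ otherwise. For $p\in(1,\infty]$, we write $p^*=p/(p-1)$, with $\infty^*=1$.

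\section{Main theorem}\label{scn:main}

Let $\mu$ be a probability measure on a Polish space $\sX$, and let ${(P_x)}_{x\in\sX}$ be a Markov kernel from $\sX$ to $\sY$. The mixture is $\mu P:=\int P_x\,\D\mu(x)$, and we write $Pf(x):=\E_{P_x}f$. Throughout, $X$ and $X'$ are independent with law $\mu$, and ${\|\cdot\|}_p$ is the $L^p$ norm of a random variable.

Let $\KP$ and $\KLS$ be the $\mu$-essential suprema of $\CP(P_x)$ and $\CLS(P_x)$, so that $\KP\le\KLS$. For $p\in[1,\infty]$, set
\begin{align*}
    \kappa_p:={\|\chi^2(P_X\mmid P_{X'})\|}_p\,.
\end{align*}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
    \item\label{item:P} If $\KP$ and $\kappa_1$ are finite, then
    \begin{align*}
        \CP(\mu P)\le(1+\kappa_1)\,\KP\,.
    \end{align*}
    \item\label{item:LS} If $\KLS$ and $\kappa_p$ are finite for some $p\in(1,\infty]$, then
    \begin{align*}
        \CLS(\mu P)\le(1+p^*)\,\KLS+2p^*\kappa_p\,\KP\,.
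    \end{align*}
\end{enumerate}
\end{thm}

Before giving the proof, we check that this contains~\cite[Theorem 1]{CCN21}. That theorem is the following statement, with an additional factor $1+\log K^{p^*}\ge1$ in the second bound.

\begin{cor}\label{cor:ccn}
Let $p\in(1,\infty]$, and suppose that $K:={\|1+\chi^2(P_X\mmid P_{X'})\|}_p$ is finite. Then
\begin{align*}
    \CP(\mu P)\le\KP\,(p^*+K^{p^*})\,,\qquad
    \CLS(\mu P)\le3\KLS\,(p^*+K^{p^*})\,.
\end{align*}
\end{cor}

\begin{proof}
The first bound follows from $1+\kappa_1\le K\le K^{p^*}$. For the second, use $\KP\le\KLS$ and Bernoulli's inequality, which gives $p^*\kappa_p\le p^*K\le p^*-1+K^{p^*}$.
\end{proof}

Both parts of Theorem~\ref{thm:main} come from the following estimate on the means of the components.

\begin{lem}\label{lem:means}
Let $p\in[1,\infty]$ with $\kappa_p<\infty$. For every bounded measurable $f$,
\begin{align*}
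    \bigl\|{(Pf(X)-\E_{\mu P}f)}^2\bigr\|_p\le\kappa_p\E\var_{P_X}f\,.
\end{align*}
\end{lem}

\begin{proof}
Whenever $\chi^2(P_x\mmid P_{x'})<\infty$, hence for almost every pair $(x,x')$, the Cauchy--Schwarz inequality gives
\begin{align*}
    |Pf(x)-Pf(x')|
    &=\Bigl|\int\bigl(f-Pf(x')\bigr)\,\Bigl(\frac{\D P_x}{\D P_{x'}}-1\Bigr)\,\D P_{x'}\Bigr|\\
    &\le\sqrt{\chi^2(P_x\mmid P_{x'})}\,\sqrt{\var_{P_{x'}}f}\,.
\end{align*}
Average over $x'\sim\mu$ and use Cauchy--Schwarz once more. For $\mu$-almost every $x$,
\begin{align*}
    {(Pf(x)-\E_{\mu P}f)}^2\le\E\chi^2(P_x\mmid P_{X'})\cdot\E\var_{P_{X'}}f\,.
\end{align*}
By Jensen's inequality, the first factor on the right has $L^p(\mu)$ norm at most $\kappa_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\eqref{item:P}]
By the law of total variance and Lemma~\ref{lem:means} with $p=1$,
\begin{align*}
    \var_{\mu P}f=\E\var_{P_X}f+\var Pf(X)\le(1+\kappa_1)\E\var_{P_X}f\,.
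\end{align*}
For $f\in\mathcal A$, the components' \eqref{eq:pi} gives $\E\var_{P_X}f\le\KP\E_{\mu P}\Gamma(f)$.
\end{proof}

For the second part, we prove the corresponding inequality for the entropy.

\begin{lem}\label{lem:ent}
Let $p\in(1,\infty]$ with $\kappa_p<\infty$. For every bounded measurable $f$,
\begin{align*}
    \ent_{\mu P}(f^2)\le(1+p^*)\E\ent_{P_X}(f^2)+4p^*\kappa_p\E\var_{P_X}f\,.
\end{align*}
\end{lem}

\begin{proof}
Replacing $f$ by $|f|$ preserves the entropies and does not increase the variances. By homogeneity, we may therefore assume that $f\ge0$ and $\E_{\mu P}(f^2)=1$. Put $\theta:=1/p^*\in(0,1]$ and
\begin{align*}
    M:=Pf(X)\,,\qquad S:=\sqrt{P(f^2)(X)}\,.
\end{align*}
Then $0\le M\le S$ and $\E(S^2)=1$. By the definition of entropy,
\begin{align*}
    \E_{\mu P}(f^2\log f^2)&=\ent_{\mu P}(f^2)\,,\\
    \E(S^2\log S^2)&=\ent_{\mu P}(f^2)-\E\ent_{P_X}(f^2)\,.
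\end{align*}

Since $\log u\le u-1$, we have $f^2\log(S^{1+\theta}/f)\le S^{1+\theta}f-f^2$. (Both sides are zero where $f=0$, and $S=0$ forces $f=0$ $P_X$-a.s.) Integrating against $P_X$ and then over $X$, we obtain
\begin{align}\label{eq:log}
    \frac{\theta}{2}\ent_{\mu P}(f^2)-\frac{1+\theta}{2}\E\ent_{P_X}(f^2)\le\E(S^{1+\theta}M)-1\,.
\end{align}

To bound the right side, let $\Delta:=M-\E M$, and note that
\begin{align*}
    |S^{1+\theta}-1|\le S^\theta\,|S-1|+|S^\theta-1|\le(1+S^\theta)\,|S-1|\,.
\end{align*}
Using $\E\Delta=0$, then $\E S^{1+\theta}\le1$ and $ab\le\frac12a^2+\frac12b^2$, we get
\begin{align*}
    \E(S^{1+\theta}M)
    &=\E M\,\E S^{1+\theta}+\E[(S^{1+\theta}-1)\,\Delta]\\
    &\le\E M+\frac12\E[{(S-1)}^2]+\frac12\E[{(1+S^\theta)}^2\,\Delta^2]\,.
\end{align*}
The first two terms add up to $\E M+1-\E S\le1$. For the third, ${\|S^\theta\|}_{2p^*}=1$, so H\"older's inequality and Lemma~\ref{lem:means} yield
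\begin{align*}
    \frac12\E[{(1+S^\theta)}^2\,\Delta^2]
    \le\frac12\,{\|1+S^\theta\|}_{2p^*}^2\,{\|\Delta^2\|}_p
    \le2\kappa_p\E\var_{P_X}f\,.
\end{align*}
Thus the right side of~\eqref{eq:log} is at most $2\kappa_p\E\var_{P_X}f$. Multiplying by $2p^*$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\eqref{item:LS}]
For $f\in\mathcal A$, insert $\E\ent_{P_X}(f^2)\le2\KLS\E_{\mu P}\Gamma(f)$ and $\E\var_{P_X}f\le\KP\E_{\mu P}\Gamma(f)$ into Lemma~\ref{lem:ent}.
\end{proof}

\begin{rmk}
Neither lemma involves $\Gamma$. Moreover, $\var_\rho f\le\ent_\rho(f^2)$ for $f\ge0$~\cite{LO00}: if $\E_\rho(f^2)=1$, then $\log u\le u-1$ gives $\ent_\rho(f^2)\ge2\,(1-\E_\rho f)\ge1-{(\E_\rho f)}^2$. Lemma~\ref{lem:ent} therefore implies
\begin{align*}
    \ent_{\mu P}g\le(1+p^*+4p^*\kappa_p)\E\ent_{P_X}g
\end{align*}
for all bounded $g\ge0$. Hence any upper bound on the entropy which is linear in the measure, such as the modified log-Sobolev inequality $\ent_\rho g\le C\E_\rho\Gamma(g,\log g)$, also passes from the components to the mixture.
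\end{rmk}

\section{Applications}\label{scn:applications}

\subsection{Gaussian convolutions}

Take $\sX=\sY=\R^d$, $\mathcal A=C_{\rm b}^\infty(\R^d)$, and $\Gamma(f)=\|\nabla f\|^2$. For $t>0$, let $P_x=\gamma_{x,t}$ be the Gaussian measure with mean $x$ and covariance $tI_d$, so that $\mu P=\mu*\gamma_{0,t}$. Gross's inequality~\cite{Gro75} states that $\CLS(\gamma_{x,t})=t$, and completing the square gives
\begin{align*}
    1+\chi^2(\gamma_{x,t}\mmid\gamma_{x',t})=e^{\|x-x'\|^2/t}\,.
\end{align*}
Theorem~\ref{thm:main} with $p=\infty$ now reads as follows.

\begin{cor}
If $\mu$ is supported in a Euclidean ball of radius $R$, then for all $t>0$,
\begin{align*}
    \CLS(\mu*\gamma_{0,t})\le2t\,e^{4R^2/t}\,.
\end{align*}
\end{cor}

This is twice the bound on the Poincar\'e constant in~\cite[Theorem 1.2]{BGMZ18}. The bound in~\cite[Corollary 1]{CCN21} is $6\,(4R^2+t)\,e^{4R^2/t}$.

\subsection{Sub-Gaussian mixing measures}

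Suppose now only that
\begin{align}\label{eq:sg}
    \E\exp\bigl(\|X-X'\|^2/\sigma^2\bigr)\le C_{\rm SG}<\infty\,.
\end{align}
For $t\ge\sigma^2$ and $p=t/\sigma^2$, both $1+\kappa_1$ and $\kappa_p$ are at most $C_{\rm SG}^{1/p}$. Theorem~\ref{thm:main} gives the next result.

\begin{cor}
Under~\eqref{eq:sg}, we have $\CP(\mu*\gamma_{0,t})\le t\,C_{\rm SG}^{\sigma^2/t}$ for $t\ge\sigma^2$, and
\begin{align*}
    \CLS(\mu*\gamma_{0,t})\le t\,\Bigl\{1+\frac{t}{t-\sigma^2}\,\bigl(1+2C_{\rm SG}^{\sigma^2/t}\bigr)\Bigr\}\qquad\text{for }t>\sigma^2\,.
\end{align*}
\end{cor}

Earlier results under this assumption are in~\cite{Cou20} and~\cite[Theorem 2]{CCN21}. As $t\searrow\sigma^2$, the constants in the latter grow exponentially in $1/(t-\sigma^2)$. Here the Poincar\'e bound stays finite and the log-Sobolev bound grows linearly in $1/(t-\sigma^2)$.

\subsection{Two components}

Let $\sX=\{0,1\}$, and let $\bar\chi$ be the larger of $\chi^2(P_0\mmid P_1)$ and $\chi^2(P_1\mmid P_0)$. Then $\kappa_\infty\le\bar\chi$ for every $\mu$, and we obtain a bound which is uniform in the weights.

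\begin{cor}
If $\bar\chi<\infty$, then for every $w\in[0,1]$,
\begin{align*}
    \CLS\bigl((1-w)P_0+wP_1\bigr)\le2\,(1+\bar\chi)\max\{\CLS(P_0),\CLS(P_1)\}\,.
\end{align*}
\end{cor}

\begin{rmk}[sharpness]
Let $\sY=\{0,1\}$ and $\Gamma(f)\equiv{(f(1)-f(0))}^2$. Let $P_0$ and $P_1$ be Bernoulli with parameters $\varepsilon$ and $1-\varepsilon$, where $0<\varepsilon<1$, and let $\mu$ be uniform. Then
\begin{align*}
    \KP=\varepsilon\,(1-\varepsilon)\,,\qquad
    \kappa_1=\frac{{(1-2\varepsilon)}^2}{2\varepsilon\,(1-\varepsilon)}\,,\qquad
    \CP(\mu P)=\frac14=\Bigl(1+\frac{\kappa_1}{2}\Bigr)\,\KP\,.
\end{align*}
So for every value of $\kappa_1$, Theorem~\ref{thm:main}~\eqref{item:P} is optimal up to a factor of $2$.
\end{rmk}

\end{document}
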